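\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}

\title{An index formula for nonlocal elliptic problems\\ whose support meets the conjugation manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elliptic equations of order $2m$ in a bounded domain $G\subset\mathbb R^n$ with nonlocal conditions whose support reaches the manifold $\cK$ of conjugation points. Gurevich proved that, for a class of transformations with finite orbits on $\cK$, linearizing the transformations does not change the index. We show that linearization preserves both the Fredholm property and the index, whatever the action on $\cK$ may be. For finite orbits we compute the index. The indices of two problems with the same local principal part differ by an Atiyah--Singer integral over $T^*\cK$, with contributions from fixed points. If the local part is elliptic with a parameter, this gives the index itself. For each $n\ge3$ the formula takes all integer values.
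\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Boundary conditions that tie the trace of a solution to its values inside the domain go back to Bitsadze and Samarskii~\cite{BS}. A typical problem is
\begin{equation}\label{intro}
\Delta u=f_0\quad\text{in }G,\qquad u(x)-b_i(x)u(\omega_i(x))=g_i(x)\quad\text{on }\Upsilon_i\quad(i=1,2).
\end{equation}
Here the parts $\Upsilon_1,\Upsilon_2$ of the boundary meet along an $(n-2)$-dimensional manifold $\cK$, and the diffeomorphism $\omega_i$ moves $\Upsilon_i$ into $G$. The Fredholm theory of such problems in weighted spaces is due to Skubachevskii~\cite{Sk86,Sk91}. He also proved that nonlocal terms supported away from $\cK$ do not affect the index~\cite{SkInd}. Terms that send $\cK$ to $\cK$ can change it.

Gurevich~\cite[Theorems~5.1 and~6.1]{G} treated transformations that are nonlinear near $\cK$. He assumed that their orbits on $\cK$ are finite. He also assumed that in suitable coordinates they preserve the variables along $\cK$ and are, to first order, rotations combined with dilations. If the model operators are invertible, he showed that the problem is Fredholm and has the same index as its linearization. Gurevich and Skubachevskii~\cite{GS} gave conditions for unique solvability when the problem contains a large parameter. For plane domains, the dependence of the index on the weight is found in~\cite{GAs}. These works do not compute the index for $n\ge3$, and we know of no such computation.

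We prove the following.

\smallskip
1. \emph{Linearization for arbitrary orbits} (Theorem~\ref{thLin}). Two problems whose transformations agree to first order on $\cK$ are Fredholm simultaneously and have equal indices. Nothing is assumed about the orbits or the model operators, and any nontangential linear parts are allowed.

2. \emph{Index formula} (Theorems~\ref{thRel} and~\ref{thAbs}). Let the orbits be finite. The transformations may have fixed points on $\cK$ and need not be conformal. For two Fredholm problems with the same local principal part,
$$
\ind\bL'-\ind\bL=\ind_t\,[\bL',\bL].
$$
Here $[\bL',\bL]$ is the index bundle of an explicit family of nonlocal problems in plane angles, parametrized by covectors on $\cK$, and $\ind_t$ is the topological index of Atiyah and Singer. The index theorem of~\cite{G} is the case where the two model operators coincide, so that this bundle is zero. If the local part is elliptic with a parameter, we construct an invertible $\bL$ and so obtain $\ind\bL'$ itself.

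3. \emph{Nontriviality} (Theorem~\ref{thEx}). For every $n\ge3$, all integers occur as indices of nonlocal perturbations of one mixed problem for a Laplacian, already within the class of~\cite{G}.

\smallskip
We do not obtain a formula for infinite orbits. If the local part is not elliptic with a parameter, we determine only differences of indices.

The example in~\cite[\S~2]{G} shows that the nonlinear part of a transformation is neither a small nor a compact perturbation in the usual spaces. We pass to spaces with one more derivative in the interior. This changes neither the kernel nor the cokernel, but makes the perturbation compact. That interior regularity can compensate for the nonlinearity is an idea of~\cite[\S\S~4, 6]{G}.

The shape of our formula is modelled on Luke's theorem for operator-valued symbols~\cite{Luke} and on the index theory of operators on manifolds with edges~\cite{FST,NSSS}. Its proof combines Grushin's bordering method (see~\cite{SZ}) with Simonenko's local principle~\cite{Sim}. Index formulas are known for other nonlocal boundary-value problems, associated with a covering on the boundary~\cite{SS} or with isometries of the whole manifold~\cite{Sav}. There the boundary is not moved into the domain.

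The problem and its models are described in \S~1. Linearization is treated in \S~2. In \S~3 we prove the Fredholm criterion needed later, and in \S~4 we construct the class $[\bL',\bL]$. The index formula is proved in \S~5, and \S~6 contains the example.

\section{Statement of the problem in a bounded domain}

{\bf 1.} Let $G\subset\mathbb R^n$, $n\ge2$, be a bounded domain, and put $d=n-2$. Let $\partial G$ be the disjoint union of a closed smooth $d$-dimensional manifold $\cK$ and smooth hypersurfaces $\Upsilon_1,\dots,\Upsilon_{N_0}$, open in $\partial G$. Near each point of $\cK$, let $G$ be diffeomorphic to a dihedral angle with edge $\cK$ and opening in $(0,2\pi)$.

In these charts let $y\in\mathbb R^2$ be the variable transversal to the edge. Patch the fields $y\cdot\partial_y$ by a partition of unity. The resulting field is tangent to $\partial G$, and it is the Euler field of a tubular neighbourhood of $\cK$ (see~\cite{BLM}). Thus a neighbourhood of $\cK$ in $G$ is identified with the part $r=|y|<r_0$ of a bundle of plane angles $\Theta_g$, $g\in\cK$. Its transition functions can be taken to be the identity or the reflection in the bisector. We fix such an identification. The fibres may be chosen orthogonal to $\cK$.

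Let $\rho$ be smooth and positive on $\bar G\setminus\cK$ and equal to $r$ near $\cK$. Put $\tau(x)=\operatorname{dist}(x,\partial G)$. We use the spaces $H_b^k(G)$ with the norm
$$
\|u\|^2=\sum_{|\alpha|\le k}\int_G\rho^{2(b-k+|\alpha|)}|D^\alpha u|^2\,dx
$$
and the trace spaces $H_b^{k-1/2}(\Upsilon_i)$ with the quotient norm. We fix a smooth function $\chi$ on $\mathbb R$ with $\chi(t)=1$ for $t\le1$ and $\chi(t)=0$ for $t\ge2$.

Consider the problem
\begin{equation}\label{problem}
\bP u=f_0\ \text{ in }G,\qquad
B_{i\mu0}u+\sum_{s=1}^{S_i}(B_{i\mu s}u)\circ\omega_{is}=g_{i\mu}\ \text{ on }\Upsilon_i\quad(\mu=1,\dots,m).
\end{equation}
Each $\omega_{is}$ is a diffeomorphism defined near $\bar\Upsilon_i$, with $\omega_{is}(\Upsilon_i)\subset G$. For $s\ge1$, $B_{i\mu s}$ is a differential operator of order at most $m_{i\mu}$. Further,
$$
\bP=\sum_{j+|\alpha|\le2m}p_{j\alpha}(x)\rho^{-j}D^\alpha,\qquad
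B_{i\mu0}=\sum_{j+|\alpha|\le m_{i\mu}}b_{i\mu j\alpha}(x)\rho^{-j}D^\alpha\qquad(j\ge0).
$$
All coefficients are complex and smooth on $\bar G$. The terms with $j>0$ are admitted for the sake of a comparison problem in \S~5. The terms of $\bP$ and $B_{i\mu0}$ with the highest $|\alpha|$ form the \emph{local principal part} $\bL^0=\{\bP^0,B^0_{i\mu}\}$.

Fix $b\in\mathbb R$ and an integer $l\ge0$ with $k_{i\mu}:=l+2m-m_{i\mu}\ge1$. Problem~\eqref{problem} defines an operator
$$
\bL:H_b^{l+2m}(G)\to\mathcal H:=H_b^l(G)\times\prod_{i,\mu}H_b^{k_{i\mu}-1/2}(\Upsilon_i).
$$
The next two conditions are assumed throughout.

\begin{condition}\label{cEll}
The operator $\bP^0$ is properly elliptic in $\bar G$, and $\{B^0_{i\mu}\}_\mu$ satisfies the Lopatinskii condition on $\bar\Upsilon_i$.
\end{condition}

\begin{condition}\label{cTr}
For each $\omega_{is}$ and each component $\Sigma\subset\bar\Upsilon_i$ of $\cK$, one of the following holds:

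{\rm(a)} $\omega_{is}(\Sigma)\subset\cK$, and $\tau(\omega_{is}(x))\ge c\rho(x)$ for $x\in\Upsilon_i$ near $\Sigma$, where $c>0$;

{\rm(b)} $\omega_{is}(\Sigma)\cap\cK=\varnothing$ and $b>l+2m-1$.
\end{condition}

The inequality in (a) says that the approach to the boundary is nontangential. In case (a), $\omega_{is}|_\Sigma$ is a diffeomorphism onto a component of $\cK$. We call it an \emph{edge map}. If case (b) does not occur, $b$ is arbitrary.

\medskip
{\bf 2.} Let $\mathfrak G$ be the set of all diffeomorphisms between components of $\cK$ that are compositions of edge maps and their inverses, the identities included. Choose one component $M_a$ from each class of components connected by $\mathfrak G$. Let $\Gamma_a$ be the group of elements of $\mathfrak G$ that map $M_a$ to itself. The group $\Gamma=\prod\Gamma_a$ acts on $M=\bigcup M_a$. From \S~3 on we assume the following.

\begin{condition}\label{cOrb}
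Every orbit of $\mathfrak G$ in $\cK$ is finite.
\end{condition}

\begin{lemma}
Under Condition~\ref{cOrb}, the set $\mathfrak G$ is finite.
\end{lemma}
\begin{proof}
The group $\Gamma_a$ is finitely generated, so it has countably many subgroups of finite index. Each point of $M_a$ is fixed by one of them. By Baire's theorem, one such subgroup $H$ fixes an open set pointwise. A pointwise periodic homeomorphism of a connected manifold has finite order~\cite{Mont}. Hence each element of $H$ is an isometry of some metric. Being the identity on an open set, it is the identity. So $\Gamma_a$, and therefore $\mathfrak G$, is finite.
\end{proof}

We fix a $\Gamma$-invariant metric on $M$. The points of $M_a$ with trivial stabilizer in $\Gamma_a$ are dense. Under the assumptions of~\cite{G}, $\Gamma_a$ acts freely.

\medskip
{\bf 3.} For $z\in M$, let $\Theta(z)$ be the disjoint union of the angles $\Theta_{\gamma z}$ over all $\gamma\in\mathfrak G$ defined at $z$. These sets form a bundle over $M$. Its structure group is the finite group of isometries of the fibre that preserve the indices $i$ of the sides. An element $\gamma_0\in\Gamma_a$ acts on the bundle by $(z,\gamma,y)\mapsto(\gamma_0z,\gamma\gamma_0^{-1},y)$. The map $(z,\gamma,y)\mapsto(\gamma z,y)$ identifies functions on $G$ near $\cK$ with $\Gamma$-invariant functions on this bundle.

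A transformation with edge map $\gamma'$ lifts to a map from the sheet $\gamma$ to the sheet $\gamma'\gamma$. The lift preserves $z$ at $y=0$. Hence its linear part at $z$ is
$$
(y,w)\mapsto(Ay,\ w+\ell(y)),\qquad w\in T_zM,
$$
where $y$ lies on a side of $\Theta(z)$ and $A,\ell$ are linear. By Condition~\ref{cTr}, $A$ takes this side into the interior of $\Theta(z)$.

The \emph{model operator} $\cL_z$ acts in $\Omega_z=\Theta(z)\times T_zM$, with $\rho=r$. To obtain it, we discard the terms of type (b), freeze the coefficients at $z$, and replace the transformations by their linear parts. We keep only the terms of highest homogeneity, counting $\rho^{-1}$ as one derivative. Under the assumptions of~\cite{G}, this is the operator $\cL_g^{\mathcal G}$ of that paper, up to a linear change of variables.

\section{Nonlinear transformations as compact perturbations}

{\bf 1.} Let $Z_b^k$ be the Hilbert space of all $u\in H_b^k$ with $\rho^b\tau\nabla^{k+1}u\in L_2$. Put
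$$
\cX=Z_b^{l+2m},\qquad \cY=Z_b^l\times\prod H_b^{k_{i\mu}-1/2}(\Upsilon_i),\qquad
\cY^+=Z_{b+1}^{l+1}\times\prod H_{b+1}^{k_{i\mu}+1/2}(\Upsilon_i).
$$
The same notation is used in $\Omega_z$. Note that $H_{b+1}^{k+1}\subset Z_b^k$, and hence $\cY^+\subset\cY$.

Cover $\bar G\setminus\cK$ by balls with centres $x_\nu$ and radii equal to a small fixed multiple of $\rho_\nu=\rho(x_\nu)$, so that the doubled balls have bounded overlap. We call them \emph{cells}. After dilation by $1/\rho_\nu$, the boundary and the normalized coefficients in a cell are smooth uniformly in $\nu$. The squared norms in $H_b^k$ and $H_b^{k-1/2}$ are equivalent to the sums of the squared Sobolev norms over the dilated cells, with the weights $\rho_\nu^{2(b-k)+n}$. The same holds in $\Omega_z$. We shall use two facts repeatedly.

\smallskip
(P1) If $\rho^j|\nabla^j\phi|\le\varepsilon$ for $0\le j\le l+2m+2$, then multiplication by $\phi$ has norm at most $C\varepsilon$ in all these spaces. In particular, the operators $\chi(\rho/h)$ are uniformly bounded, and they tend to zero strongly as $h\to0$.

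(P2) Multiplication by a smooth function with compact support in $\bar G\setminus\cK$ is compact from $\cY^+$ to $\cY$.

\smallskip
Fact (P2) follows from Rellich's theorem. For the term $\tau\nabla^{l+1}f$ one applies that theorem in the interior and uses the smallness of $\tau$ near $\partial G$. Consequently, a bounded operator $T:\cX\to\cY^+$ is compact from $\cX$ to $\cY$ whenever $\|\chi(\rho/h)T\|_{\cX\to\cY}\to0$.

\begin{lemma}\label{lTerms}
{\rm(i)} Let a nonlocal term be cut off so as to vanish near the components of type {\rm(b)}. Then it is bounded from $H_b^{l+2m}$ to $\mathcal H$ and from $\cX$ to $\cY^+$. The lower-order local terms are also bounded from $\cX$ to $\cY^+$.

{\rm(ii)} Near a component of type {\rm(b)}, a nonlocal term multiplied by $\chi(\rho/h)$ is bounded from $H_b^{l+2m}$ to $\mathcal H$, and its norm tends to zero with $h$.

{\rm(iii)} Let $\omega,\hat\omega$ be transformations of type {\rm(a)} such that, on a union of cells of $\Upsilon_i$,
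$$
\rho^{j-1}|\nabla^j(\omega-\hat\omega)|\le\varepsilon\qquad(0\le j\le l+2m),
$$
where the derivatives are tangential and $\varepsilon$ is small. Then, on these cells, the operator $u\mapsto(B_{i\mu s}u)\circ\omega-(B_{i\mu s}u)\circ\hat\omega$ has norm at most $C\varepsilon$ from $\cX$ to $\cY$.

Assertions {\rm(i)} and {\rm(iii)} also hold in $\Omega_z$.
\end{lemma}
\begin{proof}
(i) After dilation, $\omega_{is}$ maps each cell of $\Upsilon_i$, uniformly in $\nu$, onto a smooth hypersurface on which $\tau\asymp\rho\asymp\rho_\nu$. Small neighbourhoods of these hypersurfaces have bounded overlap. In them the norm of $\cX$ controls $l+2m+1$ derivatives. We apply the trace theorem and sum over $\nu$. The assertion on local terms follows from Leibniz' formula.

(ii) Put $k=k_{i\mu}$ and choose $b'$ with $l+2m-1<b'<b$. Near $\omega_{is}(\Sigma)$ the function $B_{i\mu s}u$ belongs to $W_2^k$. Extend it across $\partial G$. Its composition $v$ with $\omega_{is}$ belongs to $W_2^k$ near $\Sigma$, and hence to $H_{b'}^k$ by Hardy's inequality. Finally, $\|\chi(\rho/h)v\|_{H_b^k}\le Ch^{b-b'}\|v\|_{H_{b'}^k}$.

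(iii) In a dilated cell, put $v=B_{i\mu s}u$ and $\omega_t=\hat\omega+t(\omega-\hat\omega)$. Then
$$
v\circ\omega-v\circ\hat\omega=\int_0^1\big((\nabla v)\circ\omega_t\big)\cdot(\omega-\hat\omega)\,dt .
$$
For small $\varepsilon$, the maps $\omega_t$ are uniformly smooth embeddings into the region $\tau\asymp\rho$. There $\nabla v\in W_2^k$, so the traces $(\nabla v)\circ\omega_t$ are bounded in $W_2^{k-1/2}$. The second factor is $O(\varepsilon)$ in $C^k$. It remains to sum over the cells.
\end{proof}

\begin{lemma}\label{lSame}
The operators $\bL:H_b^{l+2m}\to\mathcal H$ and $\bL:\cX\to\cY$ have the same kernel and isomorphic cokernels. The same is true for $\cL_z$.
\end{lemma}
\begin{proof}
It suffices to show that $\bL^{-1}(\cY)=\cX$ and $\bL H_b^{l+2m}+\cY=\mathcal H$. Indeed, the kernels then coincide, and the natural map $\cY/\bL\cX\to\mathcal H/\bL H_b^{l+2m}$ is bijective. Both assertions concern only $\bP$. Since $\bP-\bP^0$ maps $H_b^{l+2m}$ into $H_{b+1}^{l+1}\subset Z_b^l$, we may replace $\bP$ by $\bP^0$.

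Put $k=l+2m$, and let $u\in H_b^k$ and $\bP^0u\in Z_b^l$. In a dilated cell, take the balls $U\subset U'$ with centre $x$ and radii $\tau(x)/4$ and $\tau(x)/2$. Let $\pi$ be the polynomial of degree less than $k$ such that $D^\alpha(u-\pi)$ has zero mean over $U'$ for $|\alpha|<k$. The interior elliptic estimate for $u-\pi$ and Poincar\'e's inequality give
$$
\|\tau\nabla^{k+1}u\|_{L_2(U)}\le C\big(\|\tau\nabla^{l+1}\bP^0u\|_{L_2(U')}+\|u\|_{W_2^k(U')}\big).
$$
Summing over a covering by such balls, and then over the cells, we obtain $u\in\cX$.

Now let $f\in H_b^l$. Split $f$ by a partition of unity subordinate to the cells, and extend each piece across the boundary. Apply to each piece a local parametrix of $\bP^0$, cut off to the doubled cell. The errors gain one derivative, uniformly in $\nu$. So the sum $u$ belongs to $H_b^k$ and satisfies $\bP^0u-f\in H_{b+1}^{l+1}\subset Z_b^l$.
\end{proof}

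\medskip
{\bf 2.} From now on all operators act from $\cX$ to $\cY$. By Lemma~\ref{lSame}, this affects neither the Fredholm property nor the index. By Lemma~\ref{lTerms}\,(i),\,(ii) and (P2), cutting off the nonlocal terms to small neighbourhoods of the components of type (a) changes $\bL$ by a compact operator. We assume that this has been done. Then
\begin{equation}\label{weak}
\bL-\bL^0:\cX\to\cY^+\quad\text{is bounded.}
\end{equation}

\begin{theorem}\label{thLin}
Let $\bL$ and $\hat\bL$ satisfy Conditions~\ref{cEll} and~\ref{cTr} and have the same operators $\bP$ and $B_{i\mu0}$. Suppose that at each component $\Sigma$ of $\cK$ their terms of type {\rm(a)} can be paired so that
$$
|\omega_{is}-\hat\omega_{is}|=o(\rho)\quad\text{on $\Upsilon_i$ near $\Sigma$,}
$$
and so that the coefficients of order $m_{i\mu}$ of $B_{i\mu s}$ and $\hat B_{i\mu s}$ agree on $\omega_{is}(\Sigma)$. Then $\bL-\hat\bL:\cX\to\cY$ is compact. Hence $\bL:H_b^{l+2m}(G)\to\mathcal H$ is Fredholm if and only if $\hat\bL$ is, and in this case $\ind\bL=\ind\hat\bL$.
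\end{theorem}
\begin{proof}
By~\eqref{weak} and (P2), it suffices to show that $\|\chi(\rho/h)(\bL-\hat\bL)\|=O(h)$. Replacing $\hat B_{i\mu s}$ by $B_{i\mu s}$ costs $O(h)$ by (P1). On $\bar\Upsilon_i$, the smooth map $\omega_{is}-\hat\omega_{is}$ vanishes to second order at $\Sigma$. So Lemma~\ref{lTerms}\,(iii) applies for $\rho\le2h$ with $\varepsilon=Ch$.
\end{proof}

\section{Fredholm solvability}

{\bf 1.} Let $\mathcal C$ be the set of smooth functions on $\bar G\setminus\cK$ whose lifts near $\cK$ depend only on $z\in M$. For $\phi\in\mathcal C$, the commutator $[\bL,\phi]$ is bounded from $\cX$ to $\cY^+$. Near $\cK$, the functions $\rho^j\nabla^j\phi$ $(j\ge1)$ and $\phi\circ\omega_{is}-\phi$ are $O(\rho)$. By (P1) and (P2),
\begin{equation}\label{comm}
[\bL,\phi]\ \text{ is compact.}
\end{equation}
The same holds for $\cL_z$ and functions $\phi$ of this kind with bounded support.

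Fix $z_0\in M$ and take normal coordinates at $z_0$. Functions on $G$ supported near the orbit of $z_0$ are identified with functions on $\Omega_{z_0}$ that are supported near the origin and invariant under the stabilizer of $z_0$. When we compare an operator on $G$ with an operator on $\Omega_{z_0}$, we restrict the latter to invariant functions. For small $\delta$, the function $\psi_\delta=\chi(r/\delta)\chi(|z-z_0|/\delta)$ defines an element of $\mathcal C$.

A lifted transformation and its linear part at $z_0$ agree for $y=0$. In a $C\delta$-neighbourhood of the origin their differentials differ by $O(\delta)$. Hence (P1) and Lemma~\ref{lTerms}\,(iii) give
\begin{equation}\label{freeze}
\|\psi_\delta\|\le C,\qquad\|(\bL-\cL_{z_0})\psi_\delta\|\le C\delta,\qquad\|\cL_z-\cL_{z_0}\|\le C|z-z_0|,
\end{equation}
with $C$ independent of $\delta$ and $z_0$.

We use the following form of the local principle. In it, $\equiv$ denotes either equality modulo compact operators or, for bounded families depending on $h$, equality modulo families whose norm tends to zero as $h\to0$.

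\begin{lemma}\label{lLoc}
Let $\phi,\psi\in\mathcal C$ be supported in the above chart, with $\phi\psi=\phi$. Let an operator $A$ on $G$ and an invertible operator $A_0$ on $\Omega_{z_0}$ commute with $\phi$ in the sense of $\equiv$. Suppose that $\|A_0^{-1}\|\le C_0$ and $\psi(A-A_0)\psi\equiv E$, where $\|E\|\le1/(2C_0)$. Then $AS\equiv\phi\equiv S'A$ for some $S$ and $S'$.
\end{lemma}
\begin{proof}
The operator $\tilde A=A_0+E$ is invertible. Since $\phi A_0(1-\psi)\equiv0\equiv(1-\psi)A_0\phi$, we have $\phi\tilde A\equiv\phi A\psi$ and $\tilde A\phi\equiv\psi A\phi$. Take $S=\phi\tilde A^{-1}\psi$ and $S'=\psi\tilde A^{-1}\phi$.
\end{proof}

Suppose that for each $z_0$ the lemma applies with $\psi=\psi_\delta$ and some $\delta=\delta(z_0)$. By compactness of $M$, there is a partition of unity $1=\phi_0+\sum_j\phi_j$ in $\mathcal C$ such that $\phi_0$ vanishes near $\cK$ and the lemma applies to each $\phi_j$. If its conclusion also holds for $\phi_0$, then summation shows that $A$ is invertible in the sense of $\equiv$.

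\medskip
{\bf 2.} Under the assumptions of~\cite{G}, the sufficiency part of the next theorem is proved there. For plane domains, necessary conditions were obtained in~\cite{Sk08}.

\begin{theorem}\label{thFred}
Under Conditions~\ref{cEll}--\ref{cOrb}, the operator $\bL$ is Fredholm if and only if all the operators $\cL_z$, $z\in M$, are isomorphisms.
\end{theorem}
\begin{proof}
1) Let all $\cL_z$ be invertible. By~\eqref{comm} and~\eqref{freeze}, Lemma~\ref{lLoc} applies modulo compact operators to $A=\bL$ and $A_0=\cL_{z_0}$. It remains to treat $\phi_0$. Near its support, the classical elliptic problem $\bL^0$ has a parametrix $\bR_0$ with smoothing remainders~\cite{BdM}. We cut it off away from $\cK$. By the proof of Lemma~\ref{lSame}, $S=\phi_0\bR_0$ maps $\cY$ into $\cX$. By~\eqref{weak}, (P2) and~\eqref{comm}, $\bL S\equiv\phi_0\equiv S\bL$.

2) Let $\bL$ have a two-sided regularizer $\bR$, and let $z_0\in M_a$ have trivial stabilizer in $\Gamma_a$. Put $\tilde R=\psi_\delta\bR\psi_\delta$. By~\eqref{comm} and~\eqref{freeze}, both $\tilde R\cL_{z_0}$ and $\cL_{z_0}\tilde R$ have the form $\psi_\delta^2+O(\delta)+\text{compact}$.

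The normalized dilations $U_t$ of $\Omega_{z_0}$ that concentrate functions at the origin as $t\to0$ are isometric. They commute with $\cL_{z_0}$ and tend to zero weakly. Under conjugation by $U_t$, the operator $\psi_\delta^2$ tends strongly to $I$, and compact operators tend strongly to zero. So a weak limit point $\mathcal R$ of $U_t^{-1}\tilde RU_t$ satisfies $\mathcal R\cL_{z_0}=I+O(\delta)$ and $\cL_{z_0}\mathcal R=I+O(\delta)$. Hence $\cL_{z_0}$ is invertible, and $\|\cL_{z_0}^{-1}\|\le C\|\bR\|$ uniformly in $z_0$. Such points are dense in $M$, so the last estimate in~\eqref{freeze} completes the proof.
\end{proof}

\section{Model problems in plane angles and their index bundle}

{\bf 1.} The Fourier transform in $w\in T_zM$ turns $\cL_z$ into a family of problems $\cL(z,\zeta)$ in $\Theta(z)$, where $\zeta\in T_z^*M$. Their nonlocal terms have the form
$$
e^{i\zeta\cdot\ell(y)}\big(B(z;D_y,\zeta)u\big)(Ay).
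$$
Define the spaces $\cX(\zeta)$, $\cY(\zeta)$, $\cY^+(\zeta)$ and their norms $\|\cdot\|_\zeta$ by replacing $D_w$ with $\zeta$. The spaces in $\Omega_z$ are the direct integrals of these. For $\zeta\ne0$ the norms are equivalent, locally uniformly in $\zeta$. If $v$ vanishes for $r>R$, then
\begin{equation}\label{norms}
\|v\|_0\le\|v\|_\zeta\le C(1+R|\zeta|)^L\|v\|_0,\qquad L=l+2m+1,
\end{equation}
and the first inequality holds for all $v$. Functions with bounded support are dense. On functions with a given bounded support, $\cL(z,\zeta)$ is norm continuous on all of $T^*M$.

By Plancherel's theorem and this continuity, the bounds of \S\S~2, 3 for operators in $\Omega_z$ hold for each $\zeta$. Moreover,
\begin{equation}\label{gain}
r|\zeta|:\cY^+(\zeta)\to\cY(\zeta)\quad\text{is uniformly bounded.}
\end{equation}
Differentiating $e^{i\zeta\cdot\ell(y)}$ in $\zeta$ produces a factor $r$. So~\eqref{weak} and~\eqref{gain} show that $|\zeta|\partial_\zeta\cL(z,\zeta)$ is bounded. Thus $\cL(z,\zeta):\cX(\zeta)\to\cY(\zeta)$ is norm continuous for $\zeta\ne0$. If $n=2$, then $T^*M=M$ is finite and all statements about $\zeta\ne0$ are void.

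\begin{lemma}\label{lInv}
If $\bL$ is Fredholm, then all $\cL(z,\zeta)$, including those with $\zeta=0$, have uniformly bounded inverses.
\end{lemma}
\begin{proof}
For $n=2$ this is Theorem~\ref{thFred}. For $n\ge3$, that theorem gives the assertion for almost all $\zeta$, and norm continuity gives it for all $\zeta\ne0$. Letting $\zeta\to0$ on functions with bounded support, we obtain $\|u\|_0\le C\|\cL(z,0)u\|_0$. If $f$ has bounded support, the functions $\cL(z,\zeta)^{-1}f$ are bounded in $\cX(0)$ as $\zeta\to0$. Any weak limit point solves $\cL(z,0)u=f$. So the range of $\cL(z,0)$ is closed and dense.
\end{proof}

\medskip
{\bf 2.} Let $\bL$ and $\bL'$ be Fredholm problems with the same $l$, $b$ and local principal part. Let Condition~\ref{cOrb} hold for the edge maps of both problems taken together, and use all these maps to define $M$ and $\Gamma$. Consider the problem
\begin{equation}\label{interp}
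\mathcal A(z,\zeta)=\chi(r)\cL'(z,\zeta)+(1-\chi(r))\cL(z,\zeta).
\end{equation}
It coincides with $\cL'$ near the vertices and with $\cL$ far from them. Put
$$
F(z,\zeta)=\mathcal A\cL^{-1}=I+\chi(r)(\cL'-\cL)\cL^{-1}.
$$
Let $\cY^\bullet$ be the space of data that vanish for $r>2$. By~\eqref{norms}, it is a closed subspace of $\cY(\zeta)$ that does not depend on $\zeta$. As $z$ varies, these spaces form a flat Hilbert $\Gamma$-bundle over $M$. The operator $F-I$ takes values in $\cY^\bullet$. Hence $F$ is Fredholm, or invertible, on $\cY^\bullet$ exactly when it is so on $\cY(\zeta)$.

\begin{lemma}\label{lF}
The family $F(z,\zeta)$ on $\cY^\bullet$ is $\Gamma$-equivariant, Fredholm and norm continuous on $T^*M$. There is an $R$ such that, for $|\zeta|\ge R$, the operators $F(z,\zeta)$ have uniformly bounded inverses on $\cY(\zeta)$.
\end{lemma}
\begin{proof}
Equivariance is clear. By~\eqref{weak}, $\cL'-\cL$ maps $\cX(\zeta)$ into $\cY^+(\zeta)$. So~\eqref{gain} gives
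\begin{equation}\label{large}
\|\mathcal A-\cL'\|=\|(1-\chi)(\cL'-\cL)\|\le C/|\zeta|.
\end{equation}
With Lemma~\ref{lInv}, this proves the last assertion.

For fixed $\zeta$, the operators $[\mathcal A,\chi]$, $\chi(\mathcal A-\cL')$ and $(1-\chi)(\mathcal A-\cL)$ take values in elements of $\cY^+(\zeta)$ supported in a fixed annulus. They are therefore compact. Hence $\chi\cL'^{-1}+(1-\chi)\cL^{-1}$ is a right regularizer of $\mathcal A$, and $\cL'^{-1}\chi+\cL^{-1}(1-\chi)$ is a left one.

It remains to prove continuity at a point $p_0=(z_0,0)$. Put $\phi_T=\chi(\log r/\log T)$, where $T$ is large. The maps $A$ change $\log r$ by a bounded amount, so $\|[\cL(p_0),\phi_T]\|\le C/\log T$. Let $f\in\cY^\bullet$, $\|f\|_0=1$, and $u=\cL(p_0)^{-1}f$. Fix $T$ and let $p=(z,\zeta)\to p_0$. By~\eqref{norms},
$$
\|\cL(p)\phi_Tu-f\|_\zeta\le C/\log T+o(1)
$$
uniformly in $f$. By Lemma~\ref{lInv}, a bound of the same form holds for $\|\phi_Tu-\cL(p)^{-1}f\|_\zeta$. Also $\chi(\cL'-\cL)(p)\phi_Tu\to\chi(\cL'-\cL)(p_0)u$ uniformly in $f$. Thus $\limsup_{p\to p_0}\|F(p)-F(p_0)\|\le C/\log T$, and $T$ is arbitrary.
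\end{proof}

The structure group of $\cY^\bullet$ is finite, so its invariant finite-dimensional subspaces have dense union. Since the set $|\zeta|\le R$ is compact, there is a flat $\Gamma$-subbundle $W\subset\cY^\bullet$ of finite rank with $F(p)\cY^\bullet+W=\cY^\bullet$ for all $p\in T^*M$. The spaces
$$
E_p=\{f\in\cY^\bullet:\ F(p)f\in W\}\ \cong\ \{u\in\cX(\zeta):\ \mathcal A(p)u\in W\}
$$
form a vector $\Gamma$-bundle $E$ over $T^*M$. The map $F:E\to W$ is an isomorphism for $|\zeta|\ge R$. We define
$$
[\bL',\bL]=[E,W,F]\in K_\Gamma(T^*M),
$$
where $K$-theory is taken with compact supports. This is the usual index bundle of the family $F$, and it does not depend on $W$.

\section{The index formula}

{\bf 1.} We recall the equivariant index theorem~\cite{AS}. Let $Q$ be a $\Gamma$-invariant elliptic pseudodifferential operator on $M$ with symbol class $\xi\in K_\Gamma(T^*M)$. Then the index of $Q$ on invariant sections equals
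\begin{equation}\label{AS}
\ind_t\xi:=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\int_{T^*M^\gamma}(-1)^{\dim M^\gamma}\,
\frac{\ch_\gamma(\xi)\operatorname{Td}(TM^\gamma\otimes\mathbb C)}{\ch_\gamma\lambda_{-1}(N^\gamma\otimes\mathbb C)} .
\end{equation}
Here $M^\gamma$ is the fixed manifold of $\gamma$, $N^\gamma$ is its normal bundle, and the orientations are those of~\cite{AS}.

\begin{theorem}\label{thRel}
Let $\bL,\bL':H_b^{l+2m}(G)\to\mathcal H$ be Fredholm problems that satisfy Conditions~\ref{cEll} and~\ref{cTr} and have the same local principal part. Let their edge maps together satisfy Condition~\ref{cOrb}. Then
$$
\ind\bL'-\ind\bL=\ind_t\,[\bL',\bL].
$$
\end{theorem}
\begin{proof}
We complete $F$ to an invertible matrix and quantize it with a small parameter $h$.

1) \emph{The bordered symbol.} Over the ball bundle $|\zeta|\le R+1$, choose an equivariant isomorphism $e:E\to J$, where $J$ is the pull-back of a smooth $\Gamma$-bundle on $M$. Let $W'\subset\cY^\bullet$ be a flat $\Gamma$-subbundle of finite rank, and let $t$ be multiplication by $\chi(r/2)$ followed by the orthogonal projection of $\cY(0)$ onto $W'$. If $W'$ is large enough, $t$ is injective on $E$ over the ball bundle. Hence
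$$
e=\eta t+\sigma F\quad\text{on }E
$$
for some continuous equivariant maps $\eta:W'\to J$ and $\sigma:W\to J$.

For $|\zeta|\ge R$, another such pair is $\eta=0$, $\sigma=eF^{-1}$. Taking a convex combination, we arrange that $\eta=0$ and $\sigma$ is invertible for $R+\frac12\le|\zeta|\le R+1$. Extend $\eta$ by zero, and extend $\sigma$ as a homogeneous function of degree zero. After a small uniform perturbation, $\eta$ and $\sigma$ are smooth and equivariant, $\eta=0$ for $|\zeta|\ge R+1$, and $\sigma$ is homogeneous for large $\zeta$. The map $\eta t+\sigma F:E\to J$ is still bijective. Since it equals $\sigma F$ for $|\zeta|\ge R+1$,
\begin{equation}\label{class}
[E,W,F]+[W,J,\sigma]=0.
\end{equation}

Put $\beta=\chi(|\zeta|/(R+1))$ and
$$
\mathbb F(z,\zeta)=\begin{pmatrix}F&-\beta\\ \eta t&\sigma\end{pmatrix}:\ \cY(\zeta)\oplus W\to\cY(\zeta)\oplus J .
$$
These operators have uniformly bounded inverses. Indeed, for $|\zeta|\ge R+1$ the matrix is triangular and Lemma~\ref{lF} applies. For $|\zeta|\le R+1$, the first row maps $\cY^\bullet\oplus W$ onto $\cY^\bullet$. Its kernel is $\{(f,Ff):f\in E\}$, on which the second row is bijective. So $\mathbb F$ is invertible on $\cY^\bullet\oplus W$, uniformly by continuity. A first component $g\in\cY(\zeta)$ of the right-hand side is reduced to one in $\cY^\bullet$ by subtracting $(g,0)$ from the unknown.

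2) \emph{Quantization.} Define dilations in the fibres by
$$
\kappa_h\{f_0,g_{i\mu}\}=\{h^{b-l+1}f_0(hy),\ h^{b-k_{i\mu}+1}g_{i\mu}(hy)\},\qquad \kappa_hu=h^{b-l-2m+1}u(hy).
$$
Then $\|\kappa_hv\|_{h\zeta}=\|v\|_\zeta$ and $\kappa_h\cL(z,\zeta)=\cL(z,h\zeta)\kappa_h$, and similarly for $\cL'$.

Let $\Op_h$ be a semiclassical quantization on $M$, averaged over $\Gamma$. We need the following standard properties for $s=\beta,\eta,\sigma$ (see~\cite[Chapters~4, 14]{Z}). The operator $\Op_h(s)$ is uniformly bounded in $L_2$, and its commutators with smooth functions are $O(h)$. In a chart it equals $s(z,hD)+O(h)$. Writing $s(z,\zeta)-s(z_0,\zeta)=\sum_j(z-z_0)_js_j(z,\zeta)$, we get
\begin{equation}\label{opfreeze}
\limsup_{h\to0}\|\psi_\delta(\Op_h(s)-s(z_0,hD))\psi_\delta\|\le C\delta .
\end{equation}
The symbols $\beta$ and $\eta$ have compact support. For them, $\Op_h(s)$ is smoothing, and the same bounds hold from $L_2$ to the semiclassical Sobolev space $W_h^L$, whose norm involves the derivatives $(hD)^\alpha$ with $|\alpha|\le L$.

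Let $\bR$ be a two-sided regularizer of $\bL$, and put $\mathbf V_h=\chi(\rho/h)(\bL'-\bL)$. Consider
$$
\mathbb F_h=\begin{pmatrix}I+\mathbf V_h\bR&-\kappa_h^{-1}\Op_h(\beta)\\ \Op_h(\eta)\,t\,\kappa_h&\Op_h(\sigma)\end{pmatrix}:\
\cY\oplus L_2(M,W)^\Gamma\to\cY\oplus L_2(M,J)^\Gamma .
$$
By~\eqref{norms} and Plancherel's theorem, the maps $\kappa_h^{-1}:W_h^L(M,W)^\Gamma\to\cY$ and $t\kappa_h:\cY\to L_2(M,W')^\Gamma$ are uniformly bounded. So $\mathbb F_h$ is uniformly bounded, and its off-diagonal entries are compact.

By~\eqref{weak} and (P2), $\bL+\mathbf V_h-\bL'$ is compact. Hence $I+\mathbf V_h\bR$ differs from $\bL'\bR$ by a compact operator. Using~\eqref{AS} and~\eqref{class}, we obtain
$$
\ind\mathbb F_h=\ind\bL'-\ind\bL-\ind_t\,[\bL',\bL].
$$
It remains to prove that $\mathbb F_h$ is invertible for small $h$.

3) \emph{Localization.} We apply Lemma~\ref{lLoc} modulo families that tend to zero in norm. A function $\phi\in\mathcal C$ acts on sections over $M$ through its values at $r=0$. Fix $z_0$ and write $\cL_0=\cL_{z_0}$, $\cL_0'=\cL'_{z_0}$. The model is the Fourier multiplier
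$$
\mathbb F_{0,h}=\begin{pmatrix}\kappa_h^{-1}&0\\0&I\end{pmatrix}\mathbb F(z_0,hD)\begin{pmatrix}\kappa_h&0\\0&I\end{pmatrix}.
$$
By step 1, it has a uniformly bounded inverse. Its first entry is $I+\mathcal V_h\cL_0^{-1}$, where $\mathcal V_h=\chi(r/h)(\cL_0'-\cL_0)$.

By (P1), the product of $\chi(\rho/h)$ with a fixed compact operator on its right tends to zero in norm. In view of~\eqref{comm}, this gives $[\mathbf V_h\bR,\phi]\equiv0$. The other entries of $\mathbb F_h$ commute with $\phi$ up to $O(h)$, because $\phi$ does not depend on $y$ for $r\le4h$ when $h$ is small. The same reasoning applies to $\mathbb F_{0,h}$.

Put $\psi=\psi_\delta$ and $\psi'=\psi_{2\delta}$. By~\eqref{comm} and~\eqref{freeze}, $\bL\psi'\cL_0^{-1}\psi=\psi+O(\delta)+\text{compact}$. Therefore
$$
\bR\psi=\psi'\cL_0^{-1}\psi+O(\delta)+\text{compact}.
$$
Furthermore, $(\mathbf V_h-\mathcal V_h)\psi'=O(\delta)$ uniformly in $h$, and $(1-\psi')\cL_0^{-1}\psi$ is compact. It follows that
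$$
\psi(\mathbf V_h\bR-\mathcal V_h\cL_0^{-1})\psi\equiv O(\delta).
$$
In a flat trivialization $W$, $W'$ and $t$ are constant, so~\eqref{opfreeze} gives the same bound for the other three entries. Thus $\psi(\mathbb F_h-\mathbb F_{0,h})\psi\equiv O(\delta)$, and Lemma~\ref{lLoc} applies for small $\delta$.

Finally, if $\phi_0$ vanishes near $\cK$, then $\phi_0\mathbb F_h=\phi_0$ for small $h$, and $\mathbb F_h\phi_0\equiv\phi_0$. So $\mathbb F_h$ has left and right inverses up to errors that tend to zero in norm. Hence it is invertible for small $h$.
\end{proof}

\medskip
{\bf 2.} To obtain the index itself, we need a comparison problem of known index.

\begin{condition}\label{cPar}
There are operators $\bP(x,D,q)$ and $B_{i\mu}(x,D,q)$ with smooth coefficients, polynomial and homogeneous in $(D,q)$ of degrees $2m$ and $m_{i\mu}$, with two properties. For $q=0$ they coincide with $\bL^0$. They are elliptic with the parameter $q\ge0$ in the sense of~\cite{AV} at all points of $\bar G$ and of each $\bar\Upsilon_i$.
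\end{condition}

This condition does not involve the nonlocal terms or the weight. It holds for the Dirichlet problem for every strongly elliptic operator. It also holds for real second-order operators with the Dirichlet, Neumann or a real nontangential oblique condition on each $\Upsilon_i$. Let $\mathbf D_\lambda$ be the local problem obtained by substituting $q=\lambda/\rho(x)$, with the powers of $q$ written on the left.

\begin{theorem}\label{thAbs}
Let Conditions~\ref{cEll}--\ref{cOrb} and~\ref{cPar} hold. Then $\mathbf D_\lambda$ is an isomorphism for all large $\lambda$. If $\bL$ is Fredholm, then for these $\lambda$
$$
\ind\bL=\ind_t\,[\bL,\mathbf D_\lambda].
$$
\end{theorem}
\begin{proof}
Equip $H_b^k$ with the norm $\big(\sum_{j\le k}\lambda^{2(k-j)}\|\rho^{b-k+j}\nabla^ju\|_{L_2}^2\big)^{1/2}$, and the trace spaces with the quotient norms. Take cells of radius $\varepsilon\rho_\nu$. Dilate them by $1/\rho_\nu$, flatten the boundary, and freeze the coefficients, including $\rho_\nu/\rho$. The resulting problems in $\mathbb R^n$ and $\mathbb R^n_+$ lie in a compact family of problems elliptic with the parameter $\lambda$. By~\cite{AV}, they have uniformly bounded inverses in these norms for $\lambda\ge1$.

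Paste the inverses together by a partition of unity. The overlap of the cells is bounded independently of $\varepsilon$. Freezing gives errors $O(\varepsilon)$, while commutators and lower-order terms give errors at most $C_\varepsilon/\lambda$. Choosing first $\varepsilon$ and then $\lambda$, we obtain left and right inverses of $\mathbf D_\lambda$ by Neumann series. Now apply Theorem~\ref{thRel}.
\end{proof}

\begin{corollary}
If each $\Gamma_a$ acts freely on $M_a$, in particular under the assumptions of~\cite{G}, then in Theorem~\ref{thRel}
$$
\ind\bL'-\ind\bL=(-1)^n\sum_a\frac1{|\Gamma_a|}\int_{T^*M_a}\ch\,[\bL',\bL].
$$
\end{corollary}
\begin{proof}
Only the identity of $\Gamma_a$ has fixed points in $M_a$. The normal bundle of $M_a$ in $\mathbb R^n$ has a finite structure group. So the rational Pontryagin classes of $M_a$ vanish, and the Todd class in~\eqref{AS} is $1$.
\end{proof}

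For $n=2$, the right-hand side is the sum of the indices of the problems~\eqref{interp} over $z\in M$. For $n=3$, each $M_a$ is a circle, and $E$ and $W$ can be trivialized over $T^*M_a$. The contribution of $M_a$ is then $|\Gamma_a|^{-1}$ times the winding number of $\det(F:E\to W)$ along $\zeta=-R$ minus its winding number along $\zeta=R$.

\begin{corollary}\label{corZero}
Let $n\ge3$. If, in Theorem~\ref{thRel}, $\cL(z,\zeta)$ and $\cL'(z,\zeta)$ depend on $\zeta$ only through $|\zeta|$, then $\ind\bL'=\ind\bL$.

In particular, let problem~\eqref{intro} be Fredholm and satisfy Conditions~\ref{cTr} and~\ref{cOrb}. Let its edge maps be isometries, and let the differentials of the transformations of type {\rm(a)} take planes normal to $\cK$ to planes normal to $\cK$. Then its index is zero.
\end{corollary}
\begin{proof}
The class $[\bL',\bL]$ is pulled back from $K_\Gamma(M\times[0,\infty))=0$. For~\eqref{intro}, take the fibres orthogonal to $\cK$, so that $\ell=0$, and compare with the Dirichlet problem for $\Delta-\lambda^2\rho^{-2}$.
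\end{proof}

\section{Example of problems with arbitrary index}

\begin{theorem}\label{thEx}
For each $n\ge3$ there is a domain $G\subset\mathbb R^n$ and a mixed Dirichlet--Neumann problem for the Laplacian of a flat metric on $G$ with the following property. Every integer is the index of a nonlocal perturbation of this problem that satisfies the assumptions of~\cite[Theorem~6.1]{G} with $l=0$ and $b=3/2$.
\end{theorem}
\begin{proof}
1) \emph{The problems.} Let $\Pi$ be a plane curvilinear polygon with $2N$ vertices. Near each vertex, let its sides be straight and enclose a right angle. The number $N$ is fixed in step 4. Embed $\mathbb T^d\times\bar\Pi$ in $\mathbb R^n$, and let $G$ be the interior of the image. Let $\bL$ be the problem for $-\Delta_z-\Delta_y$ with the Neumann and Dirichlet conditions on alternate sides.

Choose an end $v_j$ of the $j$th Neumann side, $j=1,\dots,N$. Let $\omega_{jk}$ preserve $z$. Near $v_j$, let it act on $y$ as the motion that takes this side to the bisector at $v_k$. Let it take the rest of the closed side into $\Pi$. The problem $\bL'$ is obtained by replacing the $j$th Neumann condition with
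$$
\partial_\nu u+\sum_{k=1}^N\big(a_{jk}(z,D_z)u\big)\circ\omega_{jk}=g_j .
$$
Here $\nu$ is the outer normal and the matrix $a(z,\zeta)$ is linear in $\zeta$. The group $\Gamma$ is trivial, and the two models differ on only one component $\mathbb T^d$ of $M$.

The local model is invertible. Indeed, if $v$ vanishes on one side of a right angle, then $\|v/r\|\le\|\nabla v\|$ in $L_2$. With $v=r^{1/2}u$ this gives
$$
\operatorname{Re}\int\nabla u\cdot\nabla(r\bar u)=\|\nabla v\|^2-\tfrac14\|v/r\|^2\ge\tfrac34\|\nabla v\|^2 .
$$
The Lax--Milgram lemma yields unique solvability in $H^1_{1/2}$. Elliptic estimates in the cells then yield it in $H^2_{3/2}$. By Theorems~\ref{thFred}, \ref{thAbs} and Corollary~\ref{corZero}, $\bL$ is Fredholm of index zero.

2) \emph{The model family.} The operator $\cL'-\cL$ multiplies the traces on the bisectors by $a(z,\zeta)$. It vanishes for $\zeta=0$. For $\zeta\ne0$ it is compact by (P2), since it is small near $r=0$ by (P1) and small near $r=\infty$ by~\eqref{gain}.

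For $|\zeta|=1$, the operator $\cL'\cL^{-1}$ is triangular. Its only nontrivial diagonal block acts on the Neumann data and equals $I+a(z,\zeta)\otimes T$. Here $Tg$ is the trace on the bisector of the solution of $-\Delta u+u=0$ with Neumann datum $g$ and zero Dirichlet datum. By reflection, $T$ has the kernel
$$
T(r,s)=\frac1\pi\Big(K_0(|re^{i\pi/4}-s|)-K_0(|re^{i\pi/4}+s|)\Big)>0,
$$
where $K_0$ is the Macdonald function. The mean value theorem gives
$$
T+|r\partial_rT|\le C\,\frac{rs}{r^2+s^2}\,e^{-c(r+s)} .
$$
Hence $T$ is a Hilbert--Schmidt operator in $L_2(\mathbb R_+,r^2dr)$. It maps this space into the smaller space of Neumann data, so its nonzero eigenvalues and root spaces are the same in both.

Jentzsch's theorem~\cite[Theorem~V.6.6]{Sch} states that a compact integral operator in $L_2$ with a positive kernel has an algebraically simple eigenvalue $\varkappa>0$, and that the rest of its spectrum lies in a smaller disc. Thus $T=\varkappa\oplus T'$, where $T'$ has spectral radius $\varkappa'<\varkappa$.

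3) \emph{Reduction to a matrix.} Suppose that, for $|\zeta|=1$,
\begin{equation}\label{matrix}
\varkappa'\|a(z,\zeta)\|<1,\qquad I+\varkappa a(z,\zeta)\ \text{ is invertible.}
\end{equation}
Then $I+sa\otimes T'$ is invertible for $0\le s\le1$. So $\cL'(z,\zeta)$ is invertible for $|\zeta|=1$, and by homogeneity $\cL'_z$ is an isomorphism.

Since $F-I$ is compact, $[\bL',\bL]$ is the image of the class of $F|_{|\zeta|=R}$ under the boundary map $K^1(S^*M)\to K(T^*M)$. That class is the same whether $F$ acts on $\cY^\bullet$ or on $\cY(\zeta)$. By~\eqref{large}, for large $R$ it equals the class of $\cL'\cL^{-1}$. By homogeneity and step 2, this is the class of $I+\varkappa a$ on the unit sphere bundle. By Theorem~\ref{thRel}, $\ind\bL'$ is the index of a pseudodifferential operator on $\mathbb T^d$ with the symbol $I+\varkappa a$.

4) \emph{Choice of the matrix.} Take $\varkappa a=c+\varepsilon w$, where $c(\zeta)$ and $w(z,\zeta)$ are linear in $\zeta$, $c$ is Hermitian, and $c^2=|\zeta|^2I$. For $|\zeta|=1$ put $P_\pm=(I\pm c)/2$, so that $I+\varkappa a=2P_++\varepsilon w$. Suppose that $P_-wP_-$ is invertible on the range of $P_-$. Taking the Schur complement, we see that for small $\varepsilon>0$ condition~\eqref{matrix} holds and $I+\varkappa a$ is homotopic to $P_++P_-wP_-$.

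For odd $d$, let $c_0$ be the symbol of the Dirac operator. Take $c=c_0\otimes I$ and $w=-c_0\otimes g(z)$, where $g$ is a unitary matrix function. We obtain the symbol of the Toeplitz operator with multiplier $g$. Its index is $\pm\int_{\mathbb T^d}\ch g$.

For even $d$, let $c_+$ be the symbol of the chiral Dirac operator, and let $p(z)$ be an orthogonal projection. Take
$$
c=\begin{pmatrix}0&c_+^*\\c_+&0\end{pmatrix}\otimes I,\qquad
w=\begin{pmatrix}2c_+&0\\0&0\end{pmatrix}\otimes p-c\,\big(I\otimes(I-p)\big).
$$
The range of $P_-$ consists of the vectors $(v,-c_+v)$. In the coordinate $v$, the matrix $P_-wP_-$ equals $c_+\otimes p+I\otimes(I-p)$. The index is $\pm\int_{\mathbb T^d}\ch p$.

In both cases, let $g$ or $p$ be the pull-back of the Bott generator on $S^d$ under a map $\mathbb T^d\to S^d$ of degree $k$. The index is then $\pm k$, with a sign depending only on $d$. The size $N$ of the matrices does not depend on $k$.
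\end{proof}

\begin{remark}
All these problems have the same operators $\cL'(z,0)$, since $a(z,0)=0$. Thus, for $n\ge3$, the local part and the operator pencils that describe the singularities near $\cK$ do not determine the index.
\end{remark}

\end{document}
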